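\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\anc}{\mathrm{Anc}}
\newcommand{\ant}{\mathrm{Ant}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\tut}{\mathrel{\relbar\mkern-9mu\relbar}}
\newcommand{\suh}{\mathrel{\ast\mkern-6mu\rightarrow}}
\newcommand{\hus}{\mathrel{\leftarrow\mkern-6mu\ast}}
\newcommand{\tus}{\mathrel{\relbar\mkern-9mu\relbar\mkern-6mu\ast}}

\title{A Short Proof of the Markov Equivalence Theorem\\
for $\sigma$-Maximal Ancestral Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

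\begin{document}
\maketitle

\begin{abstract}
$\sigma$-Maximal Ancestral Graphs ($\sigma$-MAGs) summarize the ancestral relations and $\sigma$-separations of directed graphs that may have cycles and latent (selection) variables. Yao and Mooij showed that two $\sigma$-MAGs are Markov equivalent exactly when they agree on adjacencies, on unshielded colliders, and on the colliders of their common discriminating paths. Their proof, like the one for MAGs that it extends, carries a carefully chosen open path from one graph to the other. We give a short, self-contained proof that avoids this. It passes through a third equivalent condition, namely that corresponding induced subgraphs have the same augmented graph, and rests on two inductions: one splits a collider path at a childless node, and the other deletes a childless node from the graph. We also give a short derivation of the corresponding theorem for the represented directed mixed graphs.
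\end{abstract}

\section{Introduction}\label{sec:intro}

Maximal Ancestral Graphs (MAGs) describe what remains of a directed acyclic graph (DAG) when some of its variables are hidden and others are conditioned on \citep{RS02}. Different MAGs can encode the same separations, and several criteria tell when this happens. The first, due to \citet{SR96}, compares adjacencies, unshielded colliders and discriminating paths. \citet{ZZL05} compare minimal collider paths instead, a criterion that \citet{MS26} extend to the larger class of separable graphs. \citet{ARS09}, \citet{HE20} and \citet{WBL22} give criteria that can be checked in polynomial time.

To allow for feedback, \citet{YM25} introduced $\sigma$-MAGs, which encode the $\sigma$-separations \citep{FM17} of possibly cyclic graphs under selection bias. Their main result, Theorem~3 of their paper, states that the criterion of \citet{SR96} also characterizes Markov equivalence of $\sigma$-MAGs.

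The difficult direction is sufficiency. Following \citet{SR96}, they choose a shortest open path in one graph and show that it is open in the other. This meets two obstacles. First, the discriminating path for one shielded node may contain other shielded nodes, so these nodes have to be arranged in a recursive order, and the order has to be proved well founded. Second, the colliders have to remain ancestors of the conditioning set, which calls for a further minimization and for an analysis of the directed paths leaving the colliders. Together, these steps occupy Proposition~3 and Lemmas~13--24 of \citet{YM25}. The proof of \citet{ARS09} for MAGs likewise uses a recursive order and minimal directed paths to the conditioning set.

We show that both obstacles can be avoided by asking only which pairs of nodes are joined by a collider path inside a given set of nodes. The proof has two steps.
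\begin{enumerate}
\item \emph{The criterion determines these pairs.} By maximality, a shortest collider path has an interior node with no child on the path. Splitting the path there gives two shorter paths to which induction applies, so only one collider is left to check (Lemma~\ref{lem:transfer}).
\item \emph{These pairs determine the separations.} If a node with an arrowhead is irrelevant to a separation statement in one graph, then some childless node can be deleted from \emph{both} graphs. When no such node is left, the statement is read off from the same undirected graph in both cases (Lemma~\ref{lem:sufficient}).
\end{enumerate}
We prove the theorem in its full generality and use no result from the literature. We also reprove Theorems~2 and~4 of \citet{YM25}, which carry the characterization over to Directed Mixed Graphs (DMGs). The proof of the main theorem does not depend on that part.

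Several of our tools are known for DAGs or MAGs. The augmentation criterion is that of \citet{LDLL90} and \citet[Sections~3.5--3.6]{RS02}. Our tight paths are essentially the minimal collider paths of \citet{ZZL05}, and our intermediate condition is a variant of their criterion; for DAGs, moral graphs of induced subgraphs are compared in this way by, e.g., \citet{CHC26}. Nodes whose deletion preserves all separations in a MAG were characterized and used for structure learning by \citet{AMGK21}, and Lemma~\ref{lem:delete} is a $\sigma$-MAG counterpart of the sufficiency part of their Theorem~1. Nodes that are simplicial in a whole family of moral graphs of a DAG appear in \citet{L26}. Our contribution is the pair of inductions that turns these tools into a proof of the equivalence theorem.

\section{Preliminaries}\label{sec:prelim}

A \emph{mixed graph} $\cH$ has a finite node set $\cV$, no self-loops, and at most one edge between any two nodes, of type $\to$, $\leftarrow$, $\leftrightarrow$ or $\tut$. Each end of an edge carries a \emph{mark}, a tail or an arrowhead, and $\ast$ stands for either mark. An edge $a\suh b$ is \emph{into} $b$. We write $\cH[W]$ for the subgraph induced by $W\subseteq\cV$, and $\cH-v$ for $\cH[\cV\setminus\{v\}]$. Walks may repeat nodes and paths may not. Statements about a node on a walk refer to a particular occurrence of it.

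\begin{definition}
Let $\cH$ be a mixed graph.
\begin{enumerate}
\item If $a\to b$, then $a$ is a \emph{parent} of $b$ and $b$ is a \emph{child} of $a$. A node \emph{has an arrowhead} if some edge of $\cH$ is into it.
\item A path $v_0\to\cdots\to v_n$ is \emph{directed}, and a path $v_0\tus\cdots\tus v_n$ is \emph{anterior} ($n\ge0$). The sets of nodes with a directed path, respectively an anterior path, to a node of $T$ are $\anc_\cH(T)$ and $\ant_\cH(T)$.
\item An interior node of a walk is a \emph{collider} if both of its edges on the walk are into it. All other nodes of the walk, including the endpoints, are \emph{non-colliders}.
\item A path $(a,b,c)$ is an \emph{unshielded triple} if $a$ and $c$ are non-adjacent, and an \emph{unshielded collider} if in addition $b$ is a collider on it.
\item A \emph{collider walk (path)} is a walk (path) with at least one edge, all of whose interior nodes are colliders. A collider path between $a$ and $b$ is \emph{inducing} if its interior nodes lie in $\anc_\cH(\{a,b\})$.
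\item A \emph{chord} of a path is an edge of $\cH$ between two non-consecutive nodes of the path.
\end{enumerate}
\end{definition}

A collider walk between distinct nodes $a$ and $b$ yields a collider path between them on a subset of its nodes. To see this, pass to a subwalk on which $a$ and $b$ occur only as the endpoints, and then erase loops. A node at which a loop is erased keeps an arrowhead on each side. We use this fact without further comment.

\section{Definition \& Basic Properties}\label{sec:def}

We recall the class of graphs introduced by \citet{YM25}.

\begin{definition}[$\sigma$-MAG]
A mixed graph $\cH$ is a \emph{$\sigma$-MAG} if it is
\begin{enumerate}
\item \emph{ancestral}: there is no edge $a\hus b$ when there is an anterior path from $a$ to $b$;
\item \emph{maximal}: the endpoints of every inducing path are adjacent;
\item \emph{$\sigma$-complete}: whenever $a\suh b\tut c$, the node $c$ is adjacent to $a$ and to every $d\ne c$ with $b\tut d$.
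\end{enumerate}
\end{definition}

A $\sigma$-MAG has no directed cycle, and its induced subgraphs are again $\sigma$-MAGs. MAGs are the $\sigma$-MAGs in which the pattern $a\suh b\tut c$ does not occur. The first two parts of the next lemma are also in \citet{YM25}. All proofs are given in Appendix~\ref{app:proofs}.

\begin{restatable}{lemma}{lemBasic}\label{lem:basic}
Let $\cH$ be a $\sigma$-MAG.
\begin{enumerate}
\item[(a)] If $a\suh b\to c$, then $a\ne c$, and any edge between $a$ and $c$ is into $c$.
\item[(b)] If $a\suh b\tut c$, then $a\suh c$, with the same mark at $a$ as on $a\suh b$.
\item[(c)] If $a\suh b\hus c$ and $b\in\ant_\cH(T)$, then some $b'\in\anc_\cH(T)$ satisfies $a\suh b'\hus c$, with the same marks at $a$ and $c$.
\end{enumerate}
\end{restatable}

\section{Separation Criterion}\label{sec:sep}

In this section, we restate $m$-separation as separation in an undirected graph.

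\begin{definition}[$m$-separation]
A walk in a $\sigma$-MAG $\cH$ is \emph{$m$-open given $Z\subseteq\cV$} if
\begin{enumerate}
\item[(O1)] none of its non-colliders is in $Z$,
\item[(O2)] all of its colliders are in $\anc_\cH(Z)$, and
\item[(O3)] it has no subwalk $a\suh b\tut c$ or $a\tut b\hus c$.
\end{enumerate}
Sets $X,Y\subseteq\cV$ are \emph{$m$-connected given $Z$} if some walk from $X$ to $Y$ is $m$-open given $Z$, and \emph{$m$-separated given $Z$} otherwise.
\end{definition}

The sets $X,Y,Z$ need not be disjoint. However, a walk with an endpoint in $Z$ is never open, and the trivial walk at a node outside $Z$ always is. It therefore suffices to study distinct nodes $x,y\notin Z$.

\begin{definition}[Augmented Graph]
Let $W\subseteq\cV$. Two distinct nodes of $W$ are \emph{collider-connected in $W$} if $\cH[W]$ contains a collider path between them. The undirected graph on $W$ whose edges are these pairs is the \emph{augmented graph} $\cH[W]^a$. Distinct nodes $x,y\in W\setminus Z$ are \emph{$Z$-linked in $W$} if $\cH[W]^a$ has a path between them that avoids $Z$.
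\end{definition}

Equivalently, $x$ and $y$ are $Z$-linked in $W$ if $\cH[W]$ has a walk from $x$ to $y$ that satisfies (O1). Indeed, concatenating collider paths whose endpoints are outside $Z$ gives such a walk, and cutting such a walk at its non-colliders gives collider walks whose endpoints are outside $Z$.

\begin{restatable}[Augmentation Criterion]{proposition}{propAugment}\label{prop:augment}
Let $\cH$ be a $\sigma$-MAG, let $x,y\notin Z$ be distinct, and put $T=\{x,y\}\cup Z$. Let $W\supseteq\ant_\cH(T)$ be a set of nodes such that no node of $W\setminus\ant_\cH(T)$ has an arrowhead. Then $x$ and $y$ are $m$-connected given $Z$ if and only if they are $Z$-linked in $W$.
\end{restatable}

The choice $W=\ant_\cH(T)$ is always allowed. It gives a separating set for each missing edge.\footnote{Anterior nodes are needed here. In $x\tut v\tut y$, the set $\anc_\cH(\{x,y\})\setminus\{x,y\}$ is empty and does not separate $x$ from $y$. Item~4 of Proposition~2 in \citet{YM25} should accordingly be read with $\ant$ in place of $\anc$.}

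\begin{restatable}{lemma}{lemPairwise}\label{lem:pairwise}
In a $\sigma$-MAG $\cH$, distinct non-adjacent nodes $x$ and $y$ are $m$-separated given $\ant_\cH(\{x,y\})\setminus\{x,y\}$.
\end{restatable}

Proposition~\ref{prop:augment} also leads to a short proof of the link with $\sigma$-separation \citep[Theorem~2]{YM25}. The notions concerning DMGs are defined in Appendix~\ref{app:dmg}. We need this result only for Theorem~\ref{thm:dmg}.

\begin{restatable}{theorem}{thmSigma}\label{thm:sigma}
Suppose that the $\sigma$-MAG $\cH$ represents the DMG $\cG$ given $\cS$, and let $X,Y,Z\subseteq\cV$. Then $X$ and $Y$ are $m$-separated given $Z$ in $\cH$ if and only if they are $\sigma$-separated given $Z\cup\cS$ in $\cG$.
\end{restatable}

\section{Markov Equivalence}\label{sec:markov}

Throughout this section, $\cH_1$ and $\cH_2$ are $\sigma$-MAGs on the same node set $\cV$. They are \emph{$m$-Markov equivalent} if they have the same $m$-separations. When they have the same adjacencies, we identify a path with its sequence of nodes and regard it as a path in both graphs.

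\begin{definition}[Discriminating Path]
A path $(a,q_1,\dots,q_m,b,c)$ with $m\ge1$ is \emph{discriminating for $b$} if $a$ and $c$ are non-adjacent and each $q_j$ is both a collider on the path and a parent of $c$.
\end{definition}

The first of the following conditions is the criterion of \citet{SR96} and \citet{YM25}. The second is our intermediate step.

\begin{condition}\label{cond:paths}
$\cH_1$ and $\cH_2$ have the same adjacencies and the same unshielded colliders. Moreover, if a path is discriminating for $b$ in both graphs, then $b$ is a collider on it either in both graphs or in neither.
\end{condition}

\begin{condition}\label{cond:augment}
$\cH_1[W]^a=\cH_2[W]^a$ for every $W\subseteq\cV$.
\end{condition}

We prove a cycle of three implications. The first follows from Lemma~\ref{lem:pairwise} by the usual argument \citep[cf.][Section~3.4]{ARS09}.

\begin{restatable}{lemma}{lemNecessary}\label{lem:necessary}
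If $\cH_1$ and $\cH_2$ are $m$-Markov equivalent, then they satisfy Condition~\ref{cond:paths}.
\end{restatable}

For the second implication, we describe shortest collider paths by their chords.

\begin{definition}[Tight Path]
A collider path is \emph{tight} if each of its chords is a directed edge whose tail is at an interior node of the path.
\end{definition}

\begin{restatable}{lemma}{lemTight}\label{lem:tight}
In a $\sigma$-MAG $\cH$, a shortest collider path between two given nodes in $\cH[W]$ is tight.
\end{restatable}

A subpath of a tight path need not be tight, because a chord may leave one of its new endpoints. This cannot happen if we split the path at a node that has no child on it, and maximality guarantees that such a node exists. Plain induction on the length can therefore take the place of the order on shielded nodes.

\begin{restatable}{lemma}{lemTransfer}\label{lem:transfer}
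If $\cH_1$ and $\cH_2$ satisfy Condition~\ref{cond:paths}, then every tight collider path of either graph is a collider path in the other. Consequently, they satisfy Condition~\ref{cond:augment}.
\end{restatable}

The third implication is not immediate from Proposition~\ref{prop:augment}, since $\ant_{\cH_1}(T)$ and $\ant_{\cH_2}(T)$ may differ. We remove the discrepancy one node at a time, using a property that depends only on the augmented graphs.

\begin{definition}[Hereditarily Simplicial Node]
A node $v$ of $\cH$ is \emph{hereditarily simplicial} if, for every $W\subseteq\cV$ containing $v$, the neighbors of $v$ in $\cH[W]^a$ are pairwise adjacent in $\cH[W]^a$.
\end{definition}

\begin{restatable}{lemma}{lemChildless}\label{lem:childless}
In a $\sigma$-MAG, a node that has an arrowhead and no children is hereditarily simplicial.
\end{restatable}

\begin{restatable}{lemma}{lemDelete}\label{lem:delete}
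Let $v$ be a hereditarily simplicial node of a $\sigma$-MAG $\cH$, let $x,y\notin Z$ be distinct, and suppose that $v\notin T=\{x,y\}\cup Z$. Then $x$ and $y$ are $m$-connected given $Z$ in $\cH$ if and only if they are $m$-connected given $Z$ in $\cH-v$.
\end{restatable}

Under Condition~\ref{cond:augment}, a node that Lemma~\ref{lem:childless} finds in one graph can thus be deleted from both, even if it has children in the other.

\begin{restatable}{lemma}{lemSufficient}\label{lem:sufficient}
If $\cH_1$ and $\cH_2$ satisfy Condition~\ref{cond:augment}, then they are $m$-Markov equivalent.
\end{restatable}

This closes the cycle and gives the main result. The equivalence of its first two statements is Theorem~3 of \citet{YM25}.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
For $\sigma$-MAGs $\cH_1$ and $\cH_2$ on the same nodes, the following are equivalent:
\begin{enumerate}
\item they are $m$-Markov equivalent;
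\item they satisfy Condition~\ref{cond:paths};
\item they satisfy Condition~\ref{cond:augment}.
\end{enumerate}
\end{restatable}

Together with Theorem~\ref{thm:sigma}, it yields Theorem~4 of \citet{YM25}.

\begin{restatable}{theorem}{thmDMG}\label{thm:dmg}
Let $\cG_1$ and $\cG_2$ be DMGs on $\cV\cup\cS$, represented given $\cS$ by the $\sigma$-MAGs $\cH_1$ and $\cH_2$. Then $\cG_1$ and $\cG_2$ are $\sigma$-Markov equivalent given $\cS$ if and only if $\cH_1$ and $\cH_2$ satisfy Condition~\ref{cond:paths}.
\end{restatable}

\section{Discussion and Conclusion}

In the proof of sufficiency, discriminating paths occur only in Lemma~\ref{lem:transfer}, where each inductive step needs at most one of them. No order on shielded nodes is defined, no collider distances are minimized, and no open or directed path is carried from one graph to the other. Cycles cost little: $\sigma$-completeness enters only through Lemma~\ref{lem:basic} and one line in the proof of Lemma~\ref{lem:childless}. Since MAGs are $\sigma$-MAGs, the argument also proves the theorem of \citet{SR96}.

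Condition~\ref{cond:augment} ranges over all sets of nodes, so it is a device for the proof rather than an efficient test. Our comparison of proofs is with the line of argument of \citet{SR96}, \citet{ARS09} and \citet{YM25}. We have not examined the proofs of the different criteria of \citet{ZZL05} and \citet{MS26}, and individual steps on collider paths may have counterparts there. Theorem~1 of \citet{YM25}, which identifies $\sigma$-MAGs with the mixed graphs that represent some DMG, is neither used nor reproved here.

\appendix

\section{Preliminaries on DMGs}\label{app:dmg}

This appendix is needed only for Theorems~\ref{thm:sigma} and~\ref{thm:dmg}. A \emph{DMG} $\cG$ is a finite graph with directed and bidirected edges. It has no self-loops, but it may have directed cycles and several edges between two nodes. Its node set is a disjoint union $\cV\cup\cS$, where $\cS$ holds the selection variables. Colliders and ancestors are defined as before, and $\Sc_\cG(v)$ is the set of nodes that are both ancestors and descendants of $v$.

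\begin{definition}[$\sigma$-separation; \citealp{FM17}]
An interior non-collider $v$ of a walk is \emph{unblockable} if each of its two edges on the walk that has a tail at $v$ points to a node of $\Sc_\cG(v)$. All other non-colliders, including the endpoints, are \emph{blockable}. A walk is \emph{$\sigma$-open given $C$} if its colliders are in $\anc_\cG(C)$ and none of its blockable non-colliders is in $C$. Sets $X,Y$ are \emph{$\sigma$-separated given $C$} if no walk between them is $\sigma$-open given $C$. Two DMGs are \emph{$\sigma$-Markov equivalent given $\cS$} if, for all $X,Y,Z\subseteq\cV$, they agree on whether $X$ and $Y$ are $\sigma$-separated given $Z\cup\cS$.
\end{definition}

\begin{definition}[Representation; \citealp{MC20,YM25}]
A walk between distinct $u,w\in\cV$ is \emph{$\sigma$-inducing} (given $\cS$) if its colliders are in $\anc_\cG(\{u,w\}\cup\cS)$ and its interior non-colliders are unblockable. A mixed graph $\cH$ on $\cV$ \emph{represents $\cG$ given $\cS$} if
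\begin{enumerate}
\item[(R1)] $u$ and $w$ are adjacent in $\cH$ exactly when $\cG$ has a $\sigma$-inducing path between them, and
\item[(R2)] an edge of $\cH$ between $u$ and $w$ has a tail at $u$ exactly when $u\in\anc_\cG(\{w\}\cup\cS)$.
\end{enumerate}
\end{definition}

We record two standard facts.
\begin{enumerate}
\item[(F1)] \emph{Each node of a walk in $\cG$ is an ancestor of a collider or an endpoint of the walk.} To find one, follow the walk along directed edges for as long as possible.
\item[(F2)] \emph{A $\sigma$-inducing walk between $u$ and $w$ yields a $\sigma$-inducing path between them.} Pass to a subwalk on which $u$ and $w$ occur only as the endpoints, and erase loops. By (F1), every node of the original walk lies in $\anc_\cG(\{u,w\}\cup\cS)$, so the colliders of the path do. An edge with a tail at an interior node of the path had that tail at an interior node of the walk, so the interior non-colliders are unblockable.
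\end{enumerate}

\section{Proofs}\label{app:proofs}

\subsection{Proofs in Section~\ref{sec:def}}

\lemBasic*
\begin{proof}
In (a) and (b), the edge between $a$ and $b$ has an arrowhead at $b$, while the edge between $b$ and $c$ has a tail at $b$. So $a\ne c$. An edge $c\tus a$ would give the anterior path $b\tus c\tus a$, which is incompatible with $b\hus a$. This proves (a). In (b), the nodes $a$ and $c$ are adjacent by $\sigma$-completeness, so $a\suh c$. If $a\to b$, then the anterior path $a\to b\tut c$ excludes $a\leftrightarrow c$. Likewise, $a\to c$ excludes $a\leftrightarrow b$. Hence the marks at $a$ agree.

For (c), take a shortest anterior path from $b$ to $T$. By (b), it has no subpath $u\to v\tut w$. It therefore consists of an undirected path from $b$ to some node $b'$, followed by a directed path from $b'$ to $T$. Apply (b) to both $a$ and $c$ along the undirected part.
\end{proof}

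\subsection{Proofs in Section~\ref{sec:sep}}

\propAugment*
\begin{proof}
Let $\pi$ be an $m$-open walk from $x$ to $y$. It satisfies (O1), so it suffices to show that its nodes lie in $\ant_\cH(T)$. This is clear for endpoints and colliders. Starting at an interior non-collider, leave it along an edge of $\pi$ that has a tail there, and continue in that direction as long as the next edge has a tail at the current node. We stop at an endpoint, or at a node where the next edge has an arrowhead. In the second case, (O3) shows that we arrived by a directed edge, so the node is a collider. Either way, the starting node lies in $\ant_\cH(T)$.

Conversely, suppose that some walk from $x$ to $y$ in $\cH[W]$ satisfies (O1). A shortest such walk also satisfies (O3), because by Lemma~\ref{lem:basic}(b) a subwalk $a\suh b\tut c$ can be replaced with $a\suh c$ without destroying a collider. Among the walks from $x$ to $y$ in $\cH[W]$ that satisfy (O1) and (O3), choose one with the fewest colliders. These colliders have arrowheads, so they lie in $\ant_\cH(T)$. By Lemma~\ref{lem:basic}(c), we can replace them one by one with nodes of $\anc_\cH(T)$, leaving all marks unchanged.

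Suppose that a collider $v$ of the resulting walk is not in $\anc_\cH(Z)$. Then $v$ has a directed path to $x$ or $y$, say to $x$, and this path lies in $W\setminus Z$. Substituting it for the part of the walk between $x$ and $v$ preserves (O1) and (O3) and lowers the number of colliders, a contradiction. So (O2) holds as well.
\end{proof}

\lemPairwise*
\begin{proof}
Put $W=\ant_\cH(\{x,y\})$ and $Z=W\setminus\{x,y\}$. If $x$ and $y$ are $m$-connected given $Z$, then they are $Z$-linked in $W$ by Proposition~\ref{prop:augment}. Since $W\setminus Z=\{x,y\}$, there is a collider path between them in $\cH[W]$. By Lemma~\ref{lem:basic}(c), we can replace its colliders with nodes of $\anc_\cH(\{x,y\})$. The resulting collider walk yields an inducing path, contradicting maximality.
\end{proof}

\thmSigma*
\begin{proof}
As with $m$-separation, it suffices to consider distinct $x,y\in\cV\setminus Z$. Put $T=\{x,y\}\cup Z$, $B=\anc_\cG(T\cup\cS)$ and $W=B\cap\cV$.

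\emph{Proposition~\ref{prop:augment} applies to $W$.} By (R2), $\ant_\cH(T)\subseteq W$. If $u\in W$ has an arrowhead in $\cH$, then $u\notin\anc_\cG(\cS)$, so $\cG$ has a directed path from $u$ to $T$ that avoids $\cS$. By (R1) and (R2), each edge $p\to q$ of this path gives an edge $p\tus q$ of $\cH$. Hence $u\in\ant_\cH(T)$.

Call a walk in $\cG$ from $x$ to $y$ \emph{admissible} if it stays in $B$ and has no blockable non-collider in $Z\cup\cS$. By (F1), a walk that is $\sigma$-open given $Z\cup\cS$ is admissible. Conversely, an admissible walk with the fewest colliders is $\sigma$-open given $Z\cup\cS$. Indeed, a collider outside $\anc_\cG(Z\cup\cS)$ has a directed path to $x$ or $y$ that avoids $Z\cup\cS$, and could be eliminated as in the proof of Proposition~\ref{prop:augment}. It remains to show that an admissible walk exists if and only if some walk from $x$ to $y$ in $\cH[W]$ satisfies (O1).

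\emph{From $\cH$ to $\cG$.} Given such a walk in $\cH[W]$, replace each edge with a $\sigma$-inducing path. By (F1), the new walk stays in $B$. Its blockable non-colliders can only be nodes of the old walk, and these are not in $\cS$. Let $u\in Z$ be a node of the old walk, and let $\mu$ be one of the two paths inserted next to it, with other endpoint $w$. Since $u$ was a collider, (R2) gives $u\notin\anc_\cG(\{w\}\cup\cS)$. If $\mu$ begins with $u\to u'$, then following $\mu$ along directed edges leads to $w$ or to a collider of $\mu$, and thus to a node of $\anc_\cG(\{u,w\}\cup\cS)$. This node must be an ancestor of $u$, so $u'\in\Sc_\cG(u)$. Hence $u$ is not a blockable non-collider, and the new walk is admissible.

\emph{From $\cG$ to $\cH$.} We use a compressed form of the node-removal procedure of \citet{SR96} and \citet{YM25}. Cut an admissible walk into pieces at nodes $x=u_0,u_1,\dots,u_r=y$ of $\cV$, in such a way that every blockable non-collider is a cut point and the colliders inside the $j$th piece lie in $\anc_\cG(\{u_{j-1},u_j\}\cup\cS)$. Cutting at every node of $\cV$ achieves this; choose a way with the fewest cuts. A piece with distinct ends is $\sigma$-inducing, so by (F2) and (R1), consecutive cut points are equal or adjacent in $\cH$.

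If $u_j\in Z$, then $u_j$ is not a blockable non-collider. Hence $u_j\notin\anc_\cG(\{u_{j-1},u_{j+1}\}\cup\cS)$, since otherwise the cut at $u_j$ could be dropped. So $u_j$ differs from $u_{j-1}$ and $u_{j+1}$, and (R2) gives $u_{j-1}\suh u_j\hus u_{j+1}$ in $\cH$. After merging equal consecutive terms, $(u_0,\dots,u_r)$ is therefore a walk in $\cH[W]$ that satisfies (O1).
\end{proof}

\subsection{Proofs in Section~\ref{sec:markov}}

\lemNecessary*
\begin{proof}
Adjacent nodes are $m$-connected given any set that contains neither of them. With Lemma~\ref{lem:pairwise}, this shows that the adjacencies agree.

Let $\pi=(a,q_1,\dots,q_m,b,c)$ be an unshielded triple ($m=0$) or a path that is discriminating for $b$ in both graphs. By Lemma~\ref{lem:pairwise} and Markov equivalence, some $Z\subseteq\cV\setminus\{a,c\}$ separates $a$ and $c$ in both graphs. It suffices to show that, in either graph, $b$ is a collider on $\pi$ if and only if $b\notin Z$.

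Every $q_j$ is in $Z$, since otherwise the first $q_j\notin Z$ would give the open path $(a,q_1,\dots,q_j,c)$. Moreover, $\pi$ satisfies (O3). A violation would have $b$ as its middle node. For $m=0$, it would make $a$ and $c$ adjacent. For $m\ge1$, it would read $q_m\leftrightarrow b\tut c$, and Lemma~\ref{lem:basic}(b) would give $q_m\leftrightarrow c$, although $q_m\to c$. As $\pi$ is not open, (O1) or (O2) must fail at $b$. So $b\in Z$ if $b$ is a non-collider, and $b\notin Z$ if it is a collider.
\end{proof}

\lemTight*
\begin{proof}
Let $(v_0,\dots,v_n)$ be such a path. Every chord has a tail at an interior node, since otherwise it could be used as a shortcut to form a shorter collider path. It remains to exclude a chord $v_i\tut v_j$ with $v_i$ interior. By symmetry, assume $i<j$. Lemma~\ref{lem:basic}(b) gives a chord $v_{i-1}\suh v_j$ whose mark at $v_{i-1}$ is that of the path edge $v_{i-1}\suh v_i$. This chord has no tail at an interior node, a contradiction.
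\end{proof}

\lemTransfer*
\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:tight}. We prove the first by induction on the number $n$ of edges, for both graphs at once. The case $n=1$ holds because the adjacencies agree. Let $n\ge2$, and let $\pi=(v_0,\dots,v_n)$ be tight in $\cH_1$, say. Edges and parents refer to $\cH_1$ unless stated otherwise.

\emph{Splitting the path.} By tightness, $v_0$ and $v_n$ are non-adjacent, so $\pi$ is not inducing. Hence some interior node $v_k$ has no child on $\pi$: otherwise, as there is no directed cycle, following children would lead from every interior node to an endpoint. No chord has its tail at $v_k$, so $(v_0,\dots,v_k)$ and $(v_k,\dots,v_n)$ are tight. By induction, all interior nodes of $\pi$ other than $v_k$ are colliders on $\pi$ in $\cH_2$.

\emph{The remaining node.} Reversing $\pi$ if necessary, assume that $c=v_{k+1}$ is not a parent of $v_{k-1}$. Let $i<k$ be the largest index such that $v_i$ is not a parent of $c$. It exists because $v_0\to c$ would violate tightness. Then $v_i$ and $c$ are non-adjacent. Indeed, by tightness a chord between them could only be $c\to v_i$. This is excluded by our assumption if $i=k-1$, and by Lemma~\ref{lem:basic}(a) applied to $v_i\suh v_{i+1}\to c$ if $i<k-1$.

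If $i=k-1$, then $(v_{k-1},v_k,c)$ is an unshielded collider, and we are done. Otherwise, $\delta=(v_i,\dots,v_k,c)$ is discriminating for $v_k$ in $\cH_1$. By Condition~\ref{cond:paths}, it suffices to show that $\delta$ is also discriminating in $\cH_2$. We already know that $v_{i+1},\dots,v_{k-1}$ are colliders on it there.

Suppose that some $v_j$ with $i<j<k$ is not a parent of $c$ in $\cH_2$. If $v_j\hus c$ in $\cH_2$, then $(v_i,\dots,v_j,c)$ is a collider path in $\cH_2$. If $v_j\tut c$ in $\cH_2$, then $(v_i,\dots,v_{j-1},c)$ is one, by Lemma~\ref{lem:basic}(b). In both cases, Lemma~\ref{lem:tight} gives a tight collider path between $v_i$ and $c$ in $\cH_2$ whose interior nodes are among $v_{i+1},\dots,v_j$. It omits $v_k$, so it is shorter than $\pi$, and by induction it is a collider path in $\cH_1$. There its interior nodes are parents of $c$. It is thus an inducing path between non-adjacent nodes, contradicting maximality.
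\end{proof}

\lemChildless*
\begin{proof}
Let $v$ be such a node, and let $u\ne w$ be joined to $v$ by collider paths in $\cH[W]$. Since $v$ has no children, each of these paths is either into $v$ or ends with an undirected edge, and in the latter case it consists of that edge alone. If both paths are into $v$, concatenate them. If one is $w\tut v$ and the other ends with $q\suh v$, replace this last edge with $q\suh w$, using Lemma~\ref{lem:basic}(b). If they are $u\tut v$ and $w\tut v$, then $u$ and $w$ are adjacent by $\sigma$-completeness, because $v$ has an arrowhead. In each case we obtain a collider walk between $u$ and $w$ in $\cH[W]$.
\end{proof}

\lemDelete*
\begin{proof}
Put $A=\ant_\cH(T)$ and $A'=A\setminus\{v\}$. Suppose that an anterior path contains $p\tus v\tus q$. Both $p$ and $q$ are collider-connected to $v$ in $\{p,v,q\}$, and hence to each other. As $v$ is a non-collider on $(p,v,q)$, they are adjacent, and the edge is $p\tus q$ because $\cH$ is ancestral. So anterior paths can bypass $v$, and $\ant_{\cH-v}(T)=A'$.

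By Proposition~\ref{prop:augment}, we must show that $x$ and $y$ are $Z$-linked in $A$ if and only if they are $Z$-linked in $A'$. Only the forward direction with $v\in A$ needs an argument. A path from $x$ to $y$ in $\cH[A]^a$ can skip $v$, because the neighbors of $v$ are pairwise adjacent there. So it suffices to show that two nodes of $A'$ that are collider-connected in $A$ are collider-connected in $A'$.

Since $v\in A\setminus T$, we can fix an edge $v\tus c$ with $c\in A'$. A collider path in $\cH[A]$ with $v$ in its interior splits into two collider paths into $v$. Let $(q_0,\dots,q_m)$, with $q_m=v$, be either of them. We claim that, for some $i<m$,
\[
(q_0,\dots,q_i,c)\ \text{ is a collider walk whose last edge is into } c.
\]
Joining the two walks so obtained at $c$ gives a collider walk in $\cH[A']$ between the original endpoints, as required.

If $v\tut c$, the claim holds with $i=m-1$ by Lemma~\ref{lem:basic}(b). If $v\to c$, let $i<m$ be the largest index such that $i=0$ or $q_i$ is not a parent of $c$. Then $q_{i+1},\dots,q_m$ are parents of $c$. In particular $q_i\suh q_{i+1}\to c$, so $q_i\ne c$ by Lemma~\ref{lem:basic}(a). Both $q_i$ and $c$ are collider-connected to $v$ in $\{q_i,\dots,q_m,c\}$, so they are joined by a collider path within this set. Its interior nodes are parents of $c$, so it is inducing, and $q_i$ is adjacent to $c$. By Lemma~\ref{lem:basic}(a), the edge is into $c$. If $i>0$, then $q_i$ is not a parent of $c$, so the edge is $q_i\leftrightarrow c$ and $q_i$ remains a collider. This proves the claim.
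\end{proof}

\lemSufficient*
\begin{proof}
We use induction on $|\cV|$. Fix distinct $x,y\notin Z$, and put $T=\{x,y\}\cup Z$.

Suppose that in one of the graphs, say $\cH_1$, some node outside $\ant_{\cH_1}(T)$ has an arrowhead. Every child of such a node is again such a node. Following children, we reach a node $v\notin T$ that has an arrowhead and no children in $\cH_1$. It is hereditarily simplicial in $\cH_1$ by Lemma~\ref{lem:childless}, and hence in $\cH_2$ by Condition~\ref{cond:augment}. By Lemma~\ref{lem:delete}, deleting $v$ does not affect, in either graph, whether $x$ and $y$ are $m$-connected given $Z$. The $\sigma$-MAGs $\cH_1-v$ and $\cH_2-v$ satisfy Condition~\ref{cond:augment}, so they agree on this by induction.

Otherwise, Proposition~\ref{prop:augment} applies to both graphs with $W=\cV$. It gives the same answer for both, because $\cH_1[\cV]^a=\cH_2[\cV]^a$.
\end{proof}

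\thmMain*
\begin{proof}
Lemmas~\ref{lem:necessary}, \ref{lem:transfer} and~\ref{lem:sufficient} give $1\Rightarrow2$, $2\Rightarrow3$ and $3\Rightarrow1$, respectively.
\end{proof}

\thmDMG*
\begin{proof}
By Theorem~\ref{thm:sigma}, $\cG_1$ and $\cG_2$ are $\sigma$-Markov equivalent given $\cS$ exactly when $\cH_1$ and $\cH_2$ are $m$-Markov equivalent. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
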